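\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Mirror coupling in arbitrary smooth domains]{Mirror coupling of reflecting Brownian motions in two arbitrary smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pascu showed that the equation of the mirror coupling of reflecting Brownian motions in two domains $D_1,D_2\subset\R^d$ has a strong solution when $D_2$ is convex and $\overline{D_2}\subset D_1$.

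We prove that a strong solution exists for every pair of bounded $C^2$ domains and all starting points. Neither convexity nor inclusion is needed, and the two boundaries may cross or touch in any way.

When $\overline{D_2}\subset D_1$, we also single out a sticky coupling by a minimality condition and prove that it is strong and pathwise unique, again without convexity.
\end{abstract}

\maketitle

\section{Introduction}

Mirror couplings of reflecting Brownian motions were developed by Burdzy and his coauthors as a tool for studying Neumann eigenfunctions (\cite{AB1}, \cite{AB2}, \cite{BB}, \cite{BK}). For two motions in the same smooth domain, the rigorous construction is due to Atar and Burdzy \cite{AB1}; see also \cite{Bu}.

Pascu \cite{P1} allowed the motions to live in different domains $D_1,D_2$, and obtained in this way a common proof of the theorems of Chavel \cite{Ch} and Kendall \cite{Ke} on the Neumann heat kernel. His existence theorem assumes that $\overline{D_2}\subset D_1$ and that $D_2$ is convex. He also indicated, without a detailed proof, an extension to domains with non-tangential boundaries and convex intersection. We are not aware of a more general result.

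In the present paper we remove all assumptions on the shape and the relative position of the domains. The whole problem is to continue the two processes after they meet on a boundary. Without convexity, the mirror need not stay outside $D_2$. Without inclusion, a coupling that keeps the processes together as long as possible may fail to be a strong solution. Finally, where the domains touch from opposite sides, the processes may have to meet on the boundary uncountably often, while gaps and overlaps between the domains alternate at all scales.

Our method does not use polygonal approximation. We work with weak solutions which separate in the normal direction, and which are non-sticky at certain times determined by the first process alone. Two such solutions at distance $\lambda$ move far apart before merging with probability $O(\lambda^{3/4})$. A covering argument then shows that they cannot branch at all, and this produces a strong solution.

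The paper is organized as follows. Section \ref{S2} contains the definitions and some preliminaries. In Section \ref{S3} we state the main result (Theorem \ref{main}) and the uniqueness result (Theorem \ref{unique}), and we construct the coupling locally, away from transversal crossings of the boundaries. In Section \ref{S4} we patch the local solutions together and treat the transversal crossings. Section \ref{S5} explains why stickiness has to be given up in general, and lists what we leave open.

\section{Mirror couplings of reflecting Brownian motions}\label{S2}

Let $D_1,D_2\subset\R^d$ be bounded $C^2$ domains. Fix bounded, $1$-Lipschitz, $C^2$ functions $\delta_i$ which are positive in $D_i$, negative outside $\overline{D_i}$, and equal to the signed distance near $\partial D_i$. Thus $\nabla\delta_i$ is the inward unit normal on $\partial D_i$. By Brownian scaling we may assume that $\|D^2\delta_i\|\le1$.

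Put $G(v)=I-2vv^{T}/|v|^2$ for $v\ne0$, and $G(0)=I$. Given a $d$-dimensional Brownian motion $W$, the equations of the mirror coupling are
\begin{equation}\label{SDE}
\begin{aligned}
X_t&=x+W_t+\int_0^t\nabla\delta_1(X_s)\,dL^X_s,\\
Y_t&=y+Z_t+\int_0^t\nabla\delta_2(Y_s)\,dL^Y_s,\qquad
Z_t=\int_0^tG(Y_s-X_s)\,dW_s .
\end{aligned}
\end{equation}
Here $X\in\overline{D_1}$, $Y\in\overline{D_2}$, and $L^X,L^Y$ are the boundary local times. A solution is adapted to some filtration in which $W$ is a Brownian motion. It is \emph{strong} if it is adapted to the augmented filtration generated by $W$ and the starting points. It is \emph{sticky} if, after any meeting in $D_1\cap D_2$, the processes agree until they leave $D_1\cap D_2$.

Let $\cT$ be the set of points of $\partial D_1\cap\partial D_2$ at which $\nabla\delta_1\neq\pm\nabla\delta_2$. We use the following standard facts.

\begin{itemize}
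\item[(F1)] The Skorokhod map of a bounded $C^2$ domain is well defined and continuous, and reflected equations with Lipschitz coefficients have pathwise unique strong solutions (\cite{LS}, \cite{Sa}). In particular \eqref{SDE} has a pathwise unique strong solution until $X$ and $Y$ meet (\cite{AB1}, \cite{P1}). The oscillations of $X,Y,L^X,L^Y$ over a time $t\le1$ following a stopping time are $O(\sqrt t)$ in every $L^k$.
\item[(F2)] Almost surely $X_t\notin\cT$ for all $t>0$. Indeed, $\cT$ is a submanifold of codimension two and so has zero capacity. Such sets are polar because $X$ has a transition density (\cite[Ch.~4]{FOT}).
\item[(F3)] (Lenglart's inequality, \cite[Ch.~IV]{RY}.) Let $R\ge0$ and an increasing process $A$ be continuous, adapted and zero at time $0$. If $R-A$ is a local supermartingale, then $\E\sup R^\alpha\le C_\alpha\E A_\infty^\alpha$ for $0<\alpha<1$.
\item[(F4)] The local times of a continuous semimartingale satisfy $\sup_aL^a_t\to0$ a.s.\ as $t\downarrow0$ (\cite{BY}).
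\end{itemize}

We write $u\wedge v$ for the exterior product, so that $|u\wedge v|^2=|u|^2|v|^2-(u\cdot v)^2$. On unit vectors, $|u\wedge v|$ satisfies the triangle inequality. Throughout,
\[
V=Y-X,\qquad r=|V|,\qquad m=V/r\quad(m=0\text{ if }V=0).
\]
Put $d\Pi=\nabla\delta_2(Y)dL^Y-\nabla\delta_1(X)dL^X$. On $\{V\ne0\}$, It\^o's formula gives
\begin{equation}\label{polar}
dr=-2m\cdot dW+m\cdot d\Pi,\qquad dm=\frac{d\Pi-(m\cdot d\Pi)m}{r}.
\end{equation}
In particular $m$ has locally finite variation there.

The next lemma describes what happens on $\{V=0\}$. It is a simple version of the calculus for semimartingales on rays, for which see \cite{IKPY}.

\begin{lemma}\label{entr}
Let $R$ be a continuous adapted process bounded in absolute value by a multiple of $r$. Suppose that $dR=dS$ on $\{V\ne0\}$, where $S$ is a continuous semimartingale with $S_0=0$ and $dS=1_{\{V\ne0\}}dS$. Let $\sigma_i^\eps$ be the times at which $r$ completes its upcrossings from $0$ to $\eps$. Then
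\[
\Lambda[R]_t:=R_t-R_0-S_t=\lim_{\eps\to0}\sum_{\sigma^\eps_i\le t}R_{\sigma_i^\eps},
\]
locally uniformly in probability.
\end{lemma}

\begin{proof}
Integrate $dR=dS$ up to the first zero of $r$, and from each $\sigma_i^\eps$ to the next zero of $r$. Outside these intervals $R=O(\eps)$. The indicator of their union tends to $1_{\{V\neq0\}}$, so the claim follows by dominated convergence for stochastic integrals.
\end{proof}

Consequently $\ell:=\Lambda[r]$ is increasing and is carried by $\{V=0\}$, and $\Lambda$ is linear and order preserving. Moreover, if $|R|\le\sum_j\beta_jR_j$, where the $R_j\ge0$ are as in the lemma and the $\beta_j$ are continuous, then $|d\Lambda[R]|\le\sum_j\beta_j\,d\Lambda[R_j]$.

\begin{remark}\label{limit}
The relation $dZ=G(V)dW$ is preserved under convergence in law, provided that in the limit $V-(Z-W)$ is continuous and of finite variation. Indeed, for continuous $\varphi$ vanishing near $0$, the identity $\int\varphi(V)(dZ-G(V)dW)=0$ passes to the limit by \cite{KP}. On $\{V=0\}$, the quadratic variation of $Z-W$ does not increase, by the occupation formula.
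\end{remark}

\section{Extension of the mirror coupling to arbitrary domains}\label{S3}

We will prove the following two theorems.

\begin{theorem}\label{main}
Let $D_1,D_2\subset\R^d$, $d\ge1$, be any bounded $C^2$ domains. For all $x\in\overline{D_1}$ and $y\in\overline{D_2}$, the system \eqref{SDE} has a strong solution on $[0,\infty)$.
\end{theorem}

Call a solution \emph{minimal} if $|X-Y|-L^X-L^Y$ is a supermartingale.

\begin{theorem}\label{unique}
If in addition $\overline{D_2}\subset D_1$, then \eqref{SDE} has a minimal solution, and pathwise uniqueness holds among minimal solutions. The minimal solution is strong and sticky.
\end{theorem}

\begin{remark}
For $d=1$, Theorem \ref{main} is immediate. Take $Z=-W$. Then $\langle V\rangle_t=4t$, so $V\neq0$ and $G(V)=-1$ for a.e.\ $t$.

In any dimension, a solution can be continued for a positive time by (F1) if $X\ne Y$, and by setting $Y=X$ if $X=Y\in D_1\cap D_2$. The rest of this section deals with a meeting on $(\partial D_1\cup\partial D_2)\setminus\cT$.
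\end{remark}

\subsection{Charts and admissible solutions}

Let $\eta>0$ be a sufficiently small constant depending only on $d$. The constants $c,C$, and those implied by $O(\cdot)$, depend only on $d$ and not on $\eta$. Constants $K$ may also depend on $\eta$ and on the sets under consideration.

Let $z_0\in\overline{D_1}\cap\overline{D_2}\setminus\cT$ lie on at least one boundary. A \emph{chart} is an open ball $U$ centered at $z_0$, of radius at most $\eta$, such that for each $i$ either $\overline U\subset D_i$, or $z_0\in\partial D_i$ and $\delta_i$ is the signed distance on $\overline U$. On $\overline U$ put
\[
n=-\nabla\delta_1\ \text{ if }z_0\in\partial D_1,\qquad \nu=\nabla\delta_2\ \text{ if }z_0\in\partial D_2 .
\]
If only one of these fields has been defined, let the other be equal to it. Extend both to $\R^d$ by composing with the projection onto $\overline U$. They are $1$-Lipschitz unit vector fields, and $d\Pi=n(X)dL^X+\nu(Y)dL^Y$ while $X,Y\in U$. When no argument is shown, $n$ and $\nu$ are evaluated at $X$.

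Put $e=n(z_0)$. The chart is of \emph{type I} if $\nu(z_0)=e$, and of \emph{type II} if $\nu(z_0)=-e$. Type II means that both boundaries pass through $z_0$ with the same inward normal.

For $s>0$ let $n(x,s)=\int n(x+sv)\varphi(v)dv$, where $\varphi$ is a smooth probability density supported in the unit ball, and define $\nu(x,s)$ likewise. Then $|n(x,s)-n(x)|\le s$, the first derivatives of $n(x,s)$ are $O(1)$, and the second derivatives are $O(1/s)$. Put
\[
\gamma=\big(|m\wedge n(X,r)|^2+r^2\big)^{1/2},\qquad F=r\gamma,\qquad J_t=\int_0^t1_{\{V\cdot e<0\}}\frac{\gamma}{r}\,dL^X,
\]
with $\gamma=0$ when $V=0$. Note that $|m\wedge n|\le\gamma+r\le2\gamma$.

For fixed $m$, as a function of $(X,r)$, $\gamma$ has first derivatives $O(1)$ and second derivatives $O(1/r)$. Also, $F$ is the norm of the pair $(V\wedge n(X,r),r^2)$, and $n(X)\wedge n(X,r)=O(r)$. Hence, while $X,Y\in U$ and $V\ne0$,
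\begin{align}
dF&=(-2\gamma m+O(r))\cdot dW+O(1)dt+O(r)dL^X+\beta\,dL^Y,\label{dF}\\
d\gamma&=O(1)\cdot dW+O\Big(\frac1r\Big)dt+\Big(O(1)-\frac{(m\cdot n)\gamma}{r}\Big)dL^X+O\Big(\frac{\gamma+|\nu\wedge n|}{r}\Big)dL^Y,\label{dg}
\end{align}
where $|\beta|\le|\nu\wedge n|+Cr$.

Next we prescribe, in terms of $X$ alone, a set $\cN$ of non-sticky times and a set $\cS$ of sticky times. In type II let $\cN=[0,\infty)$ and $\cS=\emptyset$. In type I let $\mathcal O=\{v\in D_2:\delta_1(v)<\delta_2(v)^8\}$ and
\begin{align*}
\cN&=\{t:\ X_s\in\partial D_1\text{ and }X[s,t]\subset\mathcal O\text{ for some }s\le t\},\\
\cS&=\{t\notin\cN:\ X_t\in D_1\}.
\end{align*}
Each of these sets is a countable union of intervals $[S,T)$ whose endpoints are stopping times of $X$. We call them \emph{basic intervals}. For $\cN$, start at the first visit to $\partial D_1$ after a rational time and stop on leaving $\mathcal O$. For $\cS$, start at the first time outside $\cN$ after a rational time, and stop at the first visit to $\partial D_1$ after that rational time.

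We consider solutions defined up to the exit time $T_U$ of $X$ from $U$, with a possibly random starting point $X_0=Y_0\in U\cap\overline{D_1}\cap\overline{D_2}\setminus\cT$. In type II we also require that $X_0\in\partial D_1\cap\partial D_2$, so that the inward normals agree at $X_0$. Such a solution is \emph{admissible} if the following two conditions hold.

\begin{itemize}
\item[(A1)] Before $T_U$ we have $V_t\ne0$ for a.e.\ $t\in\cN$, $\ d\ell\le dL^Y$ on $\cS$, and $d\Lambda[F]\le|\nu\wedge n|\,dL^Y$.
\item[(A2)] There is a stopping time $\zeta>0$ such that $X,Y\in U$, $|m\wedge e|\le3\eta$ and $J\le\eta$ on $[0,\zeta)$. In type II, moreover, there is no $t\in(0,\zeta)$ with $X_t=Y_t\in\partial D_2$.
\end{itemize}

In the next two lemmas, $\sigma\le\tau$ are stopping times such that $X,Y\in U$ on $[\sigma,\tau)$, and $\E_\sigma$ denotes conditional expectation at time $\sigma$. When $X_\sigma=Y_\sigma=z$ we put $\varrho=\sup_{[\sigma,\tau]}(|X-z|+|Y-z|)$.

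\begin{lemma}\label{cone}
Suppose that $X\in D_1$ and $d\ell\le dL^Y$ on $[\sigma,\tau)$. Then on this interval:
\begin{enumerate}
\item[i)] the solution is sticky;
\item[ii)] $d\Lambda[R]=0$ whenever $|R|\le Cr(|m-\nu|+r)$;
\item[iii)] if $X_\sigma=Y_\sigma=z$, then $|m_s-\nu(z)|\le\sup_{[\sigma,s]}|Y-z|$ whenever $V_s\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) While $Y\in D_2$, $r$ is a nonnegative local martingale, so it is absorbed at $0$.

ii) For a unit vector $k$ we have
\[
d\Lambda[r-V\cdot k]=d\ell-1_{\{V=0\}}k\cdot\nu\,dL^Y\le(1-k\cdot\nu)dL^Y.
\]
Since $|m-\nu|\le|k-\nu|+\eps+(1-m\cdot k)/\eps$ for every $\eps>0$, it follows that
\[
|d\Lambda[R]|\le C\big(|k-\nu|+\eps+(1-k\cdot\nu)/\eps\big)dL^Y .
\]
Take the infimum over a countable dense set of pairs $(k,\eps)$.

iii) Let $k=\nu(z)$, $0<\alpha<1$ and $R=r(\alpha-m\cdot k)^+$. As long as $\nu(Y)\cdot k>\alpha$, we have $R\le r|m-\nu(Y)|$, so $d\Lambda[R]=0$ by ii). The $dL^Y$ term of $R$ is nonpositive, because $\alpha\, m\cdot\nu(Y)-k\cdot\nu(Y)<0$. Thus $R$ is a nonnegative local supermartingale starting at $0$, and it vanishes. Apply this to all rational $\alpha$.
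\end{proof}

\begin{lemma}\label{flat}
Assume \textup{(A1)}, $\tau\le\sigma+t$ with $t\le1$, and $X_\sigma=Y_\sigma=z$. Suppose that $\nu(z)\wedge n(z)=0$, or that $z$ lies in a given compact subset of $D_2$. Then
\[
\E_\sigma\sup_{[\sigma,\tau]}F^{3/4}+\E_\sigma\Big(\int_\sigma^\tau|m\wedge n(z)|^2ds\Big)^{3/8}\le Kt^{3/4}.
\]
\end{lemma}

\begin{proof}
In both cases $|\nu\wedge n|\le K\varrho$ when $Y\in\partial D_2$. Let $M$ be the martingale part of $F$ after $\sigma$. By \eqref{dF}, (A1) and (F1), we have $0\le F\le M+A$, where $A$ is increasing and $\E_\sigma A_\tau\le Kt$. Applying (F3) to $M+A$ bounds the moments of order $3/4$ of $\sup F$ and $\sup|M|$ by $Kt^{3/4}$. The Burkholder--Davis--Gundy inequality then gives $\E_\sigma\langle M\rangle_\tau^{3/8}\le Kt^{3/4}$. Finally, $|m\wedge n(z)|^2ds\le C\,d\langle M\rangle+C\varrho^2ds$ by \eqref{dF}.
\end{proof}

\subsection{A stability estimate}

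Let $Y,Y'$ be two admissible solutions in the same filtration, with the same $W$ and $X$. Primes refer to $Y'$, and we abbreviate $L=L^Y$, $L'=L^{Y'}$. Put $\xi=Y-Y'=V-V'$.

Let $\theta=1$ if exactly one of $V,V'$ vanishes, and $\theta=|m\wedge m'|$ otherwise. Then $\|G(V)-G(V')\|=2\theta$ and $\theta\max(r,r')\le|\xi|$. Taylor's formula for $\delta_2$ gives
\begin{equation}\label{push}
\xi\cdot\nu(Y)\le|\xi|^2\ \text{ if }Y\in\partial D_2,\qquad \xi\cdot\nu(Y')\ge-|\xi|^2\ \text{ if }Y'\in\partial D_2 .
\end{equation}

\begin{proposition}\label{stab}
There is a stopping time $\zeta\in(0,1]$, valid in \textup{(A2)} for both solutions and with $L_\zeta+L'_\zeta\le1$, with the following property. For every $\rho>0$ and every stopping time $\sigma\le\zeta$,
\[
\P\big(\text{after time $\sigma$, $|\xi|$ reaches $\rho$ before $0$ and before time }\zeta\ \big|\ \mathcal F_\sigma\big)\le K_\rho|\xi_\sigma|^{3/4}.
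\]
\end{proposition}

\begin{proof}
For $0<\lambda\le1/2$ define
\[
dA^\lambda=\Big(1+\frac1{\delta_2(Y)+\lambda}+\frac{1_{\{r>0\}}}{r+\lambda}+\frac{1_{\{r'>0\}}}{r'+\lambda}\Big)dt+dL^X+dL+dL'+dJ+dJ'.
\]
In Steps 1--3 we work at times when (A2) holds for both solutions and $|\xi|\ge\lambda$. There $r,r',\gamma,\gamma'$ and $|\nu\wedge n|$ are $O(\eta)$. We will construct a process $N$ comparable to $|\xi|^{4/5}$ whose finite variation part is at most $KN\,dA^\lambda$. Error terms are measured by
\[
d\cR=\eta\frac{\theta^2}{|\xi|}dt+\eta\frac{|a|}{|\xi|}(dL+dL')+\frac{|\xi|}{\eta}dA^\lambda,
\]
where $a$ is defined in Step 1. Note that $\theta\,dt\le d\cR$.

There are three configurations:
\[
\text{(i) }V\cdot V'>0,\qquad\text{(ii) }V\cdot V'<0,\qquad\text{(iii) exactly one of $V,V'$ is zero.}
\]
In (i), let $w$ and $u$ be the unit vectors in the directions of $m+m'$ and $m-m'$. In (ii), define them in the same way with $-m'$ in place of $m'$. (If $\theta=0$, then $u$ plays no role.) In both cases $u\perp w$, $w=\pm e+O(\eta)$, and
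\begin{equation}\label{GG}
G(V)-G(V')=-2\theta(wu^T+uw^T).
\end{equation}
In (iii), let $u=\xi/|\xi|$ and $w=0$. In (ii) and (iii) we have $|\xi\wedge e|=O(\eta|\xi|)$ and $r+r'\le2|\xi|$.

\smallskip
\emph{Step 1: the normal component.} Let $\tilde\nu=\nu(Y,\delta_2(Y)+\lambda)$ and $a=\xi\cdot\tilde\nu$. The process $\tilde\nu$ has a bounded diffusion coefficient, and its finite variation part is $O(1)dA^\lambda$. It differs by $O(|\xi|)$ from $\nu(Y)$ when $Y\in\partial D_2$, and by $O(|\xi|)$ from $\nu(Y')$ when $Y'\in\partial D_2$. Hence
\begin{equation}\label{da}
da=\big(\pm2\theta u+O(\eta\theta+|\xi|)\big)\cdot dW+dL-dL'+O(1)d\cR .
\end{equation}
By \eqref{push}, $a\le C|\xi|^2$ on the support of $dL$, and $a\ge-C|\xi|^2$ on the support of $dL'$.

\smallskip
\emph{Step 2: the tangential component.} We construct a continuous process $b\ge0$ such that
\begin{equation}\label{db}
\begin{gathered}
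b=|\xi\wedge e|+O(\eta|\xi|),\\
db\le\big(-2\kappa\theta w+O(\eta\theta+|\xi|)\big)\cdot dW+C\,d\cR,
\end{gathered}
\end{equation}
where $\kappa=1$ in (i), $|\kappa|\le2$ in (ii), and $\kappa=0$ in (iii). The inequality refers to the finite variation parts. Let $\phi\in[0,\pi/2]$ be the angle between $\xi$ and the line $\R e$.

On $\{\phi>\pi/10\}$ we are in configuration (i), and we claim that $|\omega|$ satisfies \eqref{db}, where $\omega=\xi\wedge\tilde\nu$. As in Step 1, the finite variation part of $\omega$ is $O(1)d\cR$. By \eqref{GG}, its martingale part is
\[
-2\theta(u\wedge\tilde\nu)\,w\cdot dW+O(\eta\theta+|\xi|)dW.
\]
Since $\xi$ lies in the span of $u,w$ and $\xi\cdot u\ge c|\xi|$, we have $\omega/|\omega|=u\wedge\tilde\nu+O(\eta)$. So the diffusion coefficient orthogonal to $\omega$ is $O(\eta\theta+|\xi|)$, and the It\^o correction of $|\omega|$ is $O((\eta\theta+|\xi|)^2/|\xi|)dt=O(1)d\cR$. This proves the claim.

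On $\{\phi<\pi/4\}$ we have $|a|\ge c|\xi|$, so terms $O(\eta)(dL+dL')$ are allowed in \eqref{db}. Name the solutions so that $r\ge r'$, and put
\[
B=\begin{cases}2(r-r')\gamma+r'\theta&\text{in (i)},\\ 2(F+F')&\text{in (ii) and (iii)}.\end{cases}
\]
We check that $B$ satisfies \eqref{db}.

In (i), the identity $\xi=(r-r')m+r'(m-m')$ gives the first part of \eqref{db}, and also $r-r'\ge\frac23|\xi|$. In particular $r\ne r'$. By \eqref{polar} and \eqref{dg}, the martingale part of $B$ is as required, the $dt$ term is $O(|\xi|/r)$, and the $dL$ and $dL'$ terms are $O(\eta)$.

The $dL^X$ term needs more care. The push $dL^X$ does not change $\xi$, and $r'\theta=|m\wedge\xi|$. So the coefficient of $dL^X$ is at most
\[
2\gamma|(m-m')\cdot n|+2(r-r')\Big(C-\frac{(m\cdot n)\gamma}r\Big)+\frac{\gamma+r}{r}|\xi| .
\]
Here $|(m-m')\cdot n|\le C\eta\theta\le C\eta|\xi|/r$. If $V\cdot e>0$, the coefficient is therefore at most
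\[
\Big(C\eta-\frac43+1\Big)\frac{\gamma|\xi|}r+C|\xi|\le C|\xi|.
\]
If $V\cdot e<0$, it is at most $C|\xi|(1+\gamma/r)$, which is covered by the terms $dL^X$ and $dJ$ of $dA^\lambda$.

In (ii) and (iii) we have $B=O(\eta|\xi|)$, and we use \eqref{dF}. The finite variation terms are $O(1)d\cR$. The diffusion coefficient is $O(\eta)$ in (iii). In (ii) it is $-4(\gamma-\gamma')w+O(\eta\theta+|\xi|)$, and $|\gamma-\gamma'|\le\theta+O(\eta\theta+|\xi|)$.

It remains to account for the changes of configuration, which take place at $V'=0$. On intervals where $r'\le r/2$, apply Lemma \ref{entr}, for $V'$, to $R=B-2F$. This process equals $r'(\theta-2\gamma)$ in (i) and $2F'$ otherwise. In (i) we have $\theta\le|m\wedge n|+|m'\wedge n|\le2\gamma+2\gamma'$, so $R\le2F'$ in all cases. By (A1), the additional term is at most $C\eta\,dL'$. Thus $B$ satisfies \eqref{db}.

Finally, let $\chi=\chi(\phi)\in[0,1]$ be smooth, equal to $0$ for $\phi\le\pi/8$ and to $1$ for $\phi\ge\pi/5$, and put $b=\chi|\omega|+(1-\chi)B$. Where both processes are defined, $|\omega|-B$ is $O(\eta|\xi|)$ and has diffusion coefficient $O(\eta\theta+|\xi|)$, while
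\[
d\chi=O(\theta/|\xi|)\cdot dW+O(\theta^2/|\xi|^2)dt+O(1/|\xi|)(dL+dL').
\]
So all the terms produced by $\chi$ are allowed, and $b$ satisfies \eqref{db}.

\smallskip
\emph{Step 3: the Lyapunov function.} Let $p=4/5$ and $q=8/9$, so that $q^2<p<q$. On the half-plane $b\ge0$ define
\[
f(a,b)=s^p\cos(q\vartheta),\qquad (a,b)=(s\sin\vartheta,s\cos\vartheta),\quad|\vartheta|\le\pi/2 .
\]
Then $f$ is comparable to $s^p$, and $\Delta f=(p^2-q^2)s^{p-2}\cos q\vartheta\le-cs^{p-2}$. Also
\begin{align*}
f_b&=s^{p-1}(p\cos\vartheta\cos q\vartheta+q\sin\vartheta\sin q\vartheta)>0,\\
f_a&=s^{p-1}(p\sin\vartheta\cos q\vartheta-q\cos\vartheta\sin q\vartheta).
\end{align*}
Since $\tan q\vartheta\le q\tan\vartheta$ for $\vartheta\ge0$, and $q^2<p$, the ratio $f_a/a$ lies between $cs^{p-2}$ and $Cs^{p-2}$. At $b=0$,
\[
f_{aa}=-p(1-p)\cos(q\pi/2)s^{p-2},\qquad f_{bb}=(p-q^2)\cos(q\pi/2)s^{p-2},
\]
and $4(p-q^2)<p(1-p)$. Since $b=O(\eta|a|)$ in (ii) and (iii), we get $f_{aa}+\kappa^2f_{bb}\le-cs^{p-2}$ in all three configurations.

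Put $N=f(a,b)$, which is comparable to $|\xi|^p$. By \eqref{da}, \eqref{db} and $u\perp w$, the finite variation part of $dN$ is at most
\[
-c|\xi|^{p-2}\big(\theta^2dt+|a|(dL+dL')\big)+C|\xi|^{p-1}d\cR .
\]
For small $\eta$ this is at most $K_1N\,dA^\lambda$, where $K_1\ge1$ does not depend on $\lambda$. Hence $Ne^{-K_1A^\lambda}$ is a local supermartingale while $|\xi|\ge\lambda$.

\smallskip
\emph{Step 4: conclusion.} By the occupation formula and (F4), applied to $r$, $r'$ and $\delta_2(Y)$, we have $\sup_{\lambda\le1/2}A^\lambda_t/\log(1/\lambda)\to0$ a.s.\ as $t\downarrow0$. We can therefore choose the stopping time $\zeta>0$ so that
\[
\exp(K_1A^\lambda_\zeta)\le\lambda^{-1/20}\qquad\text{for all }\lambda=2^{-j},\ j\ge1.
\]
On the event in the statement, the minimum of $|\xi|$ between $\sigma$ and the time it reaches $\rho$ lies in $(2^{-j-1},2^{-j}]$ for some $j$ with $2^{-j}<2|\xi_\sigma|$. Then, starting from the first time after $\sigma$ at which $|\xi|\le2^{-j}$, the process $|\xi|$ reaches $\rho$ before $2^{-j-1}$. By Step 3 with $\lambda=2^{-j-1}$, this has probability at most $C\rho^{-p}2^{-jp}2^{j/20}=C\rho^{-p}2^{-3j/4}$. Summing over $j$ completes the proof.
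\end{proof}

\subsection{Local uniqueness}

\begin{proposition}\label{germ}
Two admissible solutions as above coincide on $[0,\zeta]$.
\end{proposition}

\begin{proof}
Suppose that an excursion of $\xi$ away from $0$ begins at a time $g<\zeta$. By (F1), applied from rational times, $X_g=Y_g=Y'_g$. By Lemma \ref{cone} i), it is impossible that $g\in\cS$ and $X_g\in D_2$. If $g\notin\cN\cup\cS$, then $X_g\in\partial D_1\cap\partial D_2$, and $X_g\notin\cT$ by (F2). Using also the last part of (A2), we see that $g\in[S,T)$ and $X_g\in Q$ for one of the following countably many choices:
\begin{enumerate}
\item $[S,T)$ is a basic interval of $\cN$, and $Q=\overline U\cap\{\delta_2\ge1/k\}$ for an integer $k\geq1$;
\item $[S,T)$ is a basic interval of $\cS$, and $Q=\overline U\cap\partial D_2$;
\item $[S,T)=[0,\infty)$, and $Q=\overline U\cap\partial D_1\cap\partial D_2\setminus\cT$.
\end{enumerate}
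Each such $Q$ is compact. Fix one choice and replace $T$ by $T\wedge\zeta$.

\smallskip
\emph{Step 1.} Let $\sigma\in[S,T)$ be a stopping time with $X_\sigma=Y_\sigma=Y'_\sigma=z\in Q$, and let $\tau=(\sigma+t)\wedge T$ with $t\le1$. We claim that
\begin{equation}\label{close}
\E_\sigma|\xi_\tau|^{3/4}\le Kt^{21/40}.
\end{equation}
By \eqref{push}, the finite variation part of $e^{-2(L+L')}|\xi|^2$ is at most $C\theta^2dt$. So by (F3) it suffices to bound $\E_\sigma(\int_\sigma^\tau\theta^2ds)^{3/8}$.

Let $\mu$ be the time spent in configuration (iii) during $[\sigma,\tau]$. At all other times, $\theta\le|m\wedge k|+|m'\wedge k|$ for any unit vector $k$. These times contribute at most $Kt^{3/4}$, by Lemma \ref{flat} in cases (1) and (3), and by Lemma \ref{cone} iii) in case (2). By Jensen's inequality, it remains to prove that $\E_\sigma\mu\le Kt^{7/5}$.

In case (1), and in a chart of type II, $\mu=0$ by (A1). In the other cases we show that, in configuration (iii),
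\begin{equation}\label{layer}
0\le\delta_2(X)\le\Delta,\qquad\text{where }\E_\sigma\Delta^k\le K_kt^k\text{ for all }k .
\end{equation}
The lower bound holds because $X$ equals $Y$ or $Y'$.

In case (3) the inward normals at $z$ are opposite. Hence $\delta_2(X)\le\delta_1(X)+\delta_2(X)\le|X-z|^2$, which gives \eqref{layer}.

In case (2), consider an excursion of $V$ and put $h=\delta_2(X)+\delta_2(Y)$. By Lemma \ref{cone}, $h=0$ at the start of the excursion, and $\delta_2(Y)>\delta_2(X)$ during it. So $L$ does not increase while $h>0$. It follows that $2\delta_2(X)\le h\le2\sup|M|+Ct$, where
\[
M=\int_\sigma^{\cdot\wedge\tau}1_{\{V\ne0\}}\big(\nu(X)+G(V)\nu(Y)\big)\cdot dW .
\]
The integrand is $O(\varrho)$ by Lemma \ref{cone} iii). The same argument applies to $V'$, and \eqref{layer} follows.

By Tanaka's formula, the local time of $\delta_2(X)$ at any level, accumulated during $[\sigma,\tau]$, has mean at most $K\sqrt t$. Therefore
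\[
\E_\sigma\mu\le Kt^{9/10}\sqrt t+t\,\P(\Delta>t^{9/10}\mid\mathcal F_\sigma)\le Kt^{7/5},
\]
which proves \eqref{close}.

\smallskip
\emph{Step 2.} Let $\sigma_1$ be the first time $s\ge S$ with $X_s=Y_s=Y'_s\in Q$, and let $\sigma_{i+1}$ be the first such time $s\ge\sigma_i+t$. Put $\tau_i=(\sigma_i+t)\wedge T$, and let $j_t$ be the number of $i$ with $\sigma_i<T$.

Let $v=r$ in case (1), and $v=|\delta_2(X)|$ otherwise. Then $v>0$ at a.e.\ time in $[S,T)$. With conditional probability at least $1/2$, we have $v\le K\sqrt t$ throughout $[\sigma_i,\tau_i]$. By the occupation formula, the expected time before $\zeta$ with $0<v\le K\sqrt t$ is at most $K'\sqrt t$. All the intervals $[\sigma_i,\tau_i]$ but the last have length $t$, so $\E j_t\le Kt^{-1/2}$.

Suppose that an excursion of $\xi$ starts at $g\in[S,T)$ with $X_g\in Q$, and reaches height $\rho$ before $T$. Then $g\in[\sigma_i,\sigma_i+t)$ for some $i$. For all small $t$, the time $\tau_i$ lies inside this excursion, before height $\rho$ is reached. By Fatou's lemma, Proposition \ref{stab} and \eqref{close}, the probability that such an excursion exists is at most
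\[
\liminf_{t\to0}K_\rho\,t^{-1/2}\,t^{21/40}=0 .
\]
Since $\rho>0$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Local existence}

\begin{proposition}\label{weak}
In every chart, and for every law of the starting point $z=X_0=Y_0$ allowed above, there is an admissible solution on some filtered probability space.
\end{proposition}

\begin{proof}
\emph{Step 1: approximation.} For small $\eps>0$ define $Y=Y^\eps$ as follows. While $Y\ne X$, it solves \eqref{SDE}. When $Y=X$:
\begin{itemize}
\item[(a)] if $\delta_2(X)\le\eps^{1/8}$, it jumps to $X+\eps\nu$;
\item[(b)] otherwise, if the current time is in $\cN$, it jumps to $X\pm\eps n$ according to an independent fair coin;
\item[(c)] otherwise it moves with $X$ until (a) or (b) applies.
\end{itemize}
Note that $X\in D_1\cap D_2$ in case (c). After $T_U$ we let $dZ=dW$ and make no jumps.

Let $\hat\ell$ be $\eps$ times the number of jumps, and let $\hat L$ be $L^Y$ plus $\eps$ times the number of jumps (a). It\^o's formula gives
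\[
\delta_2(Y_t)-\delta_2(z)=M_t+\hat L_t+O(t+\eps\hat\ell_t),\qquad r_t=M'_t+\hat\ell_t+O(L^X_t+\hat L_t),
\]
where the martingales $M,M'$ have brackets $O(t+\eps\hat\ell_t)$. Stopping at the $j$th jump and letting $j\to\infty$, we find that $\hat\ell_t$ and $\hat L_t$ are bounded in $L^2$, uniformly in $\eps$. In particular the jumps do not accumulate. We also obtain, for $t\le1$,
\begin{equation}\label{lhat}
\E\hat\ell_t\le K\big(\E|Y_t-z|+\sqrt t\big).
\end{equation}

We have $Y=z+\hat Z+\int\nabla\delta_2(Y_-)d\hat L$, where $\hat Z-Z$ is the sum of the jumps (b). This sum is a martingale tending to $0$ in $L^2$. The process $\hat L$ increases only when $\delta_2(Y_-)\le\eps^{1/8}$. Consider a time interval during which $Y$ stays in a small ball. Applying the mean value theorem to $\delta_2$, between the start of the interval and the last increase of $\hat L$ in it, we get
\[
\operatorname{osc}\hat L+\operatorname{osc}Y\le C(\operatorname{osc}\hat Z+\eps^{1/8}).
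\]
Hence $(z,W,Z,Y,\hat L)$ is tight as $\eps\to0$, and its limit points are continuous. In a limit point, $(Y,\hat L)$ solves the Skorokhod problem for $z+Z$. By Remark \ref{limit}, we obtain a solution of \eqref{SDE} up to $T_U$. The law of $(z,W)$ does not depend on $\eps$, so the convergence holds jointly with $X$, $L^X$, $T_U$ and the endpoints of the basic intervals.

\smallskip
\emph{Step 2: condition \textup{(A1)}.} Before $T_U$ the approximations have three properties. On basic intervals of $\cN$, the process $Z\cdot W-(d-2)t$ is a martingale. On basic intervals of $\cS$, the process $r-\hat L$ is a supermartingale. Finally,
\[
F-Kt-K\int r\,dL^X-\int(|\nu\wedge n|+Kr)\,d\hat L-K\eps\hat\ell
\]
is a supermartingale. The last assertion follows from the computation of \eqref{dF}, since $F\le\eps|\nu\wedge n|+2\eps^2$ after a jump (a), and $F\le2\eps^2$ after a jump (b).

By the $L^2$ bounds, these properties pass to the limit. The first gives $\operatorname{tr}G(V)=d-2$, that is $V\ne0$, a.e.\ on $\cN$. Restricting the finite variation parts of the other two to $\{V=0\}$, we get $d\ell\le dL^Y$ on $\cS$ and
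\[
d\Lambda[F]\le K1_{\{V=0\}}dt+|\nu\wedge n|\,dL^Y .
\]
The $dt$ term can be dropped. Indeed, it vanishes on $\cN$; on $\cS$ the measure $d\Lambda[F]\le K\,d\ell\le K\,dL^Y$ is singular; and the remaining times form a Lebesgue null set.

\smallskip
\emph{Step 3: condition \textup{(A2)} in type II.} We argue with the limit process. Put $h=\delta_1(X)+\delta_2(Y)$. Then $h=M+L^X+L^Y+O(t)$, where the martingale $M$ has integrand $\nabla\delta_1(X)+G(V)\nabla\delta_2(Y)$. Since $V\ne0$ a.e.\ and the inward normals agree at $z$, this integrand is $O(|m\wedge n(z)|+|X-z|+|Y-z|)$. By Lemma \ref{flat}, (F1) and the Borel--Cantelli lemma, a.s.\ for all small $t$,
\[
F_t+|M_t|+|X_t-z|^2+|Y_t-z|^2\le t^{0.9},\qquad t^{0.55}\le L^X_t\le t^{0.4}.
\]
The bounds on $L^X$ hold because $\delta_1(X)$ is initially a one-dimensional reflecting Brownian motion with bounded drift, started at $0$.

Now $|\delta_1(v)-\delta_2(v)|\le|v-z|^2$. So at every small time $t>0$ with $X_t\in\partial D_1$ or $Y_t\in\partial D_2$, we have $r_t\ge h_t-t^{0.9}\ge t^{0.6}$. At such times $\gamma_t\le t^{0.3}$ and $\gamma_t/r_t\le t^{-0.3}$. Hence $J$ is finite near $0$, the last part of (A2) holds, and $\Lambda[F]$ vanishes near $0$.

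Let $R=r(|m\wedge e|-2\eta)^+$. Since $0\le R\le F$, also $\Lambda[R]$ vanishes near $0$. At the boundary times just considered we have $|m\wedge e|<2\eta$, so $R$ receives no push. Thus $R$ is initially a nonnegative local martingale starting at $0$, and it vanishes. This proves (A2).

\smallskip
\emph{Step 4: condition \textup{(A2)} in type I.} Here we argue with $Y^\eps$. Call an excursion of $V$ \emph{reversed} if it starts with the jump $-\eps n$. Let $\zeta^\eps$ be the first time at which $X$ or $Y$ leaves $U$, or $J$ reaches $\eta$, or $Y$ hits $\partial D_2$ during a reversed excursion. We work before $\zeta^\eps$.

The fields $n,\nu$ take values in the cap $\{k:|k-e|\le\eta\}$ of the unit sphere. By \eqref{polar}, $m$ stays in this cap during a non-reversed excursion. During a reversed one we have $|dm|\le2\,dJ$, so $|m+e|\le3\eta$.

Consider one reversed excursion, and put $h=2\delta_1(X)+r$, which is $O(\eta)$. Then
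\begin{align*}
dh&=O(\eta)\cdot dW+O(1)dt+(1+O(\eta))dL^X,\\
d(r/h)&=h^{-1}(-2m+O(\eta))\cdot dW+O(\eta h^{-2})dt-2r^{-1}dL^X,
\end{align*}
and $h=r$ on the support of $dL^X$. Let $\psi=r/h-\frac14(r/h)^2$. Then $0\le\psi\le r/h$, we have $\psi=3/4$ on the support of $dL^X$, and
\[
d\psi=O(h^{-1})\cdot dW-(1+O(\eta))h^{-2}dt-r^{-1}dL^X .
\]
Combining this with \eqref{dg} and omitting the martingale parts, we get for small $\eta$
\begin{align*}
d(h^\alpha\psi)&\le-\tfrac12h^{\alpha-2}dt-\tfrac1{20}h^{\alpha-1}dL^X\qquad(\alpha=1,\ \tfrac54),\\
d(\gamma\psi)&\le Ch^{-1}dt+C\,dL^X-\tfrac14\,dJ .
\end{align*}
Therefore $\gamma\psi+C'h\psi+\frac14J$ is a local supermartingale for a suitable $C'$. At the start of the excursion, $\gamma\le2\eps$ and $h\psi\le\eps$. So the conditional mean increase of $J$ during the excursion is at most $C\eps$.

Let $\delta$ be the value of $\delta_2(X)$ at the start of the excursion. By rule (b) and the definition of $\cN$, at that time $h\le3\delta^8$, so that $h^{5/4}\psi\le2\eps\delta^2$. The inequality with $\alpha=5/4$ now bounds the mean duration of the excursion by $C\eps\delta^2$. During the excursion $Y$ is a free Brownian motion, started at distance at least $\delta/2$ from $\partial D_2$. Hence it hits $\partial D_2$ with conditional probability at most $C\eps$.

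Summing over the excursions which start before time $t$, we obtain
\[
\P(\zeta^\eps\le t)\le\P(X\text{ or }Y\text{ leaves $U$ by time }t)+K\,\E\hat\ell_t .
\]
By tightness and \eqref{lhat}, $\lim_{t\to0}\limsup_{\eps\to0}\P(\zeta^\eps\le t)=0$. The event
\[
\{X,Y\in\overline U\text{ and }|V\wedge e|\le3\eta r\text{ on }[0,t],\ J_t\le\eta\}
\]
contains $\{\zeta^\eps>t\}$. It is closed under uniform convergence of $(X,L^X,Y)$, because the integrand of $J$ is lower semicontinuous. So for the limit process its probability tends to $1$ as $t\to0$, and (A2) follows.
\end{proof}

We now pass to strong solutions, by a local form of the argument of Yamada and Watanabe \cite{YW}.

\begin{proposition}\label{local}
In the setting of Proposition \ref{weak}, the system \eqref{SDE} has a strong solution up to an a.s.\ positive stopping time. It satisfies $d\ell\le dL^Y$ on $\cS$.
\end{proposition}

\begin{proof}
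Let $Y$ be an admissible solution, stopped at $T_U$. Let $(\mathcal G_t)$ be the augmented filtration of $(z,W)$, and let $\pi_t$ be the conditional law of $Y|_{[0,t]}$ given $\mathcal G_\infty$. As in \cite{YW}, $\pi_t$ is $\mathcal G_t$-measurable, and two conditionally independent copies of $Y$ are solutions in a common filtration. Both are admissible, so by Proposition \ref{germ} they agree for a positive time.

The mass of the largest atom of $\pi_t$ is nonincreasing in $t$, and by the above it tends to $1$ a.s.\ as $t\downarrow0$. Let $\tau>0$ be the smaller of $T_U$ and the infimum of the times at which this mass is at most $1/2$. Then $\tau$ is a $(\mathcal G_t)$-stopping time. For $t<\tau$ the largest atoms are consistent, and they define a continuous $(\mathcal G_t)$-adapted process $\hat Y$.

On the event $\{t<\tau,\ Y=\hat Y\text{ on }[0,t]\}$, the local property of stochastic integrals shows that $\hat Y$ satisfies \eqref{SDE}, and the inequality for $\ell$, on $[0,t]$. This event has conditional probability greater than $1/2$ on $\{t<\tau\}$. The two assertions about $\hat Y$ are $\mathcal G_\infty$-measurable, so they hold a.s.\ on $\{t<\tau\}$.
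\end{proof}

\section{The proofs of Theorems \ref{main} and \ref{unique}}\label{S4}

\subsection{Patching the local solutions}

\begin{proposition}\label{global}
Let $\sigma$ be a finite stopping time of $W$, and let $Y_\sigma\in\overline{D_2}$ be $\mathcal F^W_\sigma$-measurable, with $\P(X_\sigma=Y_\sigma\in\cT)=0$. Then \eqref{SDE} has an $\mathcal F^W$-adapted solution on $[\sigma,\infty)$ with this initial value.
\end{proposition}

\begin{proof}
Consider adapted solutions on intervals $[\sigma,\tau]$, where $\tau$ is a stopping time. A solution on $[\sigma,\tau)$ extends to a finite endpoint $\tau$, because $G$ is bounded and the Skorokhod map is continuous.

Starting with $\tau_1=\sigma$, choose successive extensions so that $\E e^{-\tau_{j+1}}$ is within $1/j$ of the infimum over all extensions of the $j$th solution. The limit is a solution on $[\sigma,\tau]$, with $\tau=\lim\tau_j$, which cannot be extended on any event of positive probability.

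By (F1), and because the processes can move together in $D_1\cap D_2$, we must have $X_\tau=Y_\tau\in\partial D_1\cup\partial D_2$ a.s.\ on $\{\tau<\infty\}$. By (F2) and the hypothesis, $X_\tau\notin\cT$. Countably many charts suffice for every such point to be an allowed starting point in one of them. If $\P(\tau<\infty)>0$, then $X_\tau$ is with positive probability an allowed starting point of a fixed chart. Apply Proposition \ref{local} to the conditional law of $X_\tau$ on this event and to the Brownian motion $W_{\tau+\cdot}-W_\tau$. This extends the solution, a contradiction.
\end{proof}

This proves Theorem \ref{main} unless $x=y\in\cT$.

\begin{proof}[Proof of Theorem \ref{unique}]
Here $\cT=\emptyset$, and every chart has $\overline U\subset D_1$, $n=\nu$ and $[0,T_U)\subset\cS$. By \eqref{polar}, minimality is equivalent to $d\ell\le dL^Y$. All the extensions used in the preceding proof have this property. Running that proof within the class of minimal solutions therefore gives a minimal strong solution. It is sticky, because $r$ is a nonnegative local martingale while both processes are in $D_2$.

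Let $Y,Y'$ be minimal solutions, and let $\sigma=\inf\{t:Y_t\ne Y'_t\}$. On $\{\sigma<\infty\}$, (F1) and stickiness give $X_\sigma=Y_\sigma=Y'_\sigma\in\partial D_2$. Restart at time $\sigma$, on the event that this point lies in a given chart. Lemma \ref{cone} ii) gives $\Lambda[F]=0$, and Lemma \ref{cone} iii) gives $|m-e|\le3\eta$ on $\{V\neq0\}$, hence $J=0$, until one of the processes leaves $U$. Both solutions are thus admissible, and Proposition \ref{germ} contradicts the definition of $\sigma$. So $\sigma=\infty$ a.s.
\end{proof}

\subsection{The case of a transversal crossing}

Let $x=y=0\in\cT$. We construct the solution by coupling from the past, in the spirit of \cite{PW}. Put
\[
\nu_i=\nabla\delta_i(0),\qquad H_i=\{v:v\cdot\nu_i>0\},\qquad \cC=H_1\cap H_2.
\]
For an open set $A$, let $A^{(c)}=\{v\in A:\operatorname{dist}(v,\partial A)\ge c,\ |v|\le1/c\}$. In this subsection all constants may depend on the domains.

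\begin{lemma}\label{wedge}
Let $(X,Y)$ solve \eqref{SDE} in the half-spaces $(H_1,H_2)$, starting from $x\in\cC$ and $y\in\overline{H_2}$. With positive probability there is $s<1$ such that $X[0,s]\subset H_1$ and $X_s=Y_s\in\cC$.
\end{lemma}

\begin{proof}
Suppose not. Then $x\ne y$. Let $\tau$ be the minimum of $1$, the meeting time, and the exit time of $X$ from $H_1$. The mirror at time $t<\tau$ is the zero set of the affine function $\Psi_t(v)=|Y_t-v|^2-|X_t-v|^2$.

The mirror a.s.\ misses $\cC$ for all $t<\tau$. Otherwise, with positive probability it contains a point $v\in\cC$ at some fixed rational time $t<\tau$ with $Y_t\in H_2$. The segments from $X_t$ and $Y_t$ to $v$ are mirror images of each other, and they lie in $H_1$ and $H_2$ respectively. With positive probability $X$ follows its segment closely and crosses the mirror near $v$ before time $1$, contrary to our assumption.

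Since $\Psi_0(x)>0$, it follows that $\Psi_t>0$ on $\cC$ for $t<\tau$. As $\Psi_t(Y_t)<0$, the process $Y$ stays in the closed wedge $\Sigma=\overline{H_2}\setminus H_1$. In particular the processes cannot meet before time $1$ while $X$ remains in $H_1$.

By It\^o's formula,
\[
d\Psi_t(v)=-\frac2r\Psi_t(v)\,m\cdot dW-2\,v\cdot\nu_2\,dL^Y .
\]
Thus $\Psi_t$ is a positive multiple of $\Psi_0(v)-\alpha_t\,v\cdot\nu_2$, where $\alpha_t$ is increasing. (This is the fixed hinge of the half-plane coupling of \cite{BK}.) Positivity on $\cC$ gives
\[
0\le\alpha_t\le\alpha^*:=\inf_{v\in\cC}\frac{\Psi_0(v)}{v\cdot\nu_2}.
\]
For $\alpha\in[0,\alpha^*]$, the function $\Psi_0(v)-\alpha\,v\cdot\nu_2$ is nonnegative on $\cC$ and negative at $y$, so its zero set is a hyperplane. The reflection $R_\alpha$ in this hyperplane depends continuously on $\alpha$, and $Y_t=R_{\alpha_t}X_t$.

The wedge $\Sigma$ contains no half-space. By compactness, there are numbers $0=a_0\le\dots\le a_k=\alpha^*$ and balls $B_1,\dots,B_k\subset H_1$ such that $R_\alpha B_j\cap\Sigma=\emptyset$ for $\alpha\in[a_{j-1},a_j]$. With positive probability $X$ visits $B_1,\dots,B_k$ in this order, before time $1$ and before leaving $H_1$. By induction, $\alpha_t>a_j$ at the $j$th visit. For $j=k$ this is a contradiction.
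\end{proof}

Fix a closed ball $Q\subset\{v:0<v\cdot\nu_1<v\cdot\nu_2\}$.

\begin{lemma}\label{meet}
For every $M$ there is $c=c(M)>0$, with $Q\subset\cC^{(c)}$, such that the following holds for all $\rho\le c$. Let $(X,Y)$ be a solution in $(\rho^{-1}D_1,\rho^{-1}D_2)$ with $X_0\in Q$ and $|Y_0|\le M$. Then with probability at least $c$ there is $s\le1$ such that $X[0,s]\subset H_1^{(c)}$ and $X_s=Y_s\in\cC^{(c)}$.
\end{lemma}

\begin{proof}
Otherwise take counterexamples with $c\to0$. The oscillation bound in the proof of Proposition \ref{weak} holds uniformly in the rescaled domains. By Remark \ref{limit}, a subsequence converges in law to a solution in $(H_1,H_2)$.

By Lemma \ref{wedge} and the portmanteau theorem, there is $c'>0$ with the following property. For every $\eps>0$, far enough along the subsequence, with probability at least $c'$ there is $s\le1-c'$ with $X[0,s]\subset H_1^{(c')}$, $X_s\in\cC^{(c')}$ and $r_s\le\eps$. After the first such time, $r/2$ is a Brownian motion until it vanishes or a boundary is hit. If $\eps$ is small, then with probability at least $1/2$ the processes meet within time $c'$, before $X$ has moved by $c'/2$. This contradicts the choice of the counterexamples.
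\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Divide the small times into blocks $[\rho^2,6\rho^2]$, where $\rho^2=6^{-k}$, and rescale each block to $[1,6]$. We describe two rules of behavior in a block, in terms of constants $c_2,c_4$ chosen below. Whenever a rule prescribes nothing, the solution is continued by Proposition \ref{global}, which applies at all positive stopping times by (F2).

\emph{A leader} $Y$ waits for the first time in $[4,5]$ at which $X=Y\in\cC^{(c_4)}$. It then moves with $X$ until time $6$ or until it leaves $\cC^{(c_4/2)}$.

\emph{A follower} $Y'$ waits for the first time in $[2,3]$ at which $X=Y'\in\cC^{(c_2)}$. It then moves with $X$ until time $4$ or until it leaves $\cC^{(c_2/2)}$. If $X_4=Y'_4\in Q$, let $R$ be the reflection in the hyperplane through $X_4$ orthogonal to $\nu_2-\nu_1$. The follower then equals $RX$ until time $6$ or until one of $X,Y'$ hits its boundary. This solves \eqref{SDE}, because $X$ spends no time on the hyperplane.

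Since $X_4\in Q$, we have $Rv\cdot\nu_2\ge v\cdot\nu_1$ for all $v$. So for small $\rho$ the follower keeps its mirror as long as $X\in H_1^{(c_4/2)}$.

Let $\Xi$ be the rescaled value of $|X|^2+|Y|^2+|Y'|^2$ at the start of a block. By (F1), $\E\Xi\le K$, and the conditional mean of the next value is at most $\Xi/3+K$. Hence, for $M_0=6K$, the successive waiting times for blocks with $\Xi\le M_0$ have uniformly geometric tails. In such a block, with $\rho$ small, consider the following chain of events.
\begin{enumerate}
\item $X_2\in Q$ and $|Y'_2|\le M_1$. For large $M_1$ this has probability at least some $c_1>0$, since the rescaled $X$ converges to reflecting Brownian motion in $H_1$.
\item The follower meets $X$ in $\cC^{(c_2)}$ during $[2,3]$, where $c_2=c(M_1)$. By Lemma \ref{meet}, the conditional probability is at least $c_2$.
\item $X$ then stays in $\cC^{(c_2/2)}$ until time $4$, and $X_4\in Q$. The conditional probability is at least some $c_3>0$.
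\item $|Y_4|\le M_2$, where $M_2$ is so large that (1)--(4) together have probability at least $c_1c_2c_3/2$.
\item The leader meets $X$ in $\cC^{(c_4)}$ during $[4,5]$, with $X$ staying in $H_1^{(c_4)}$ from time $4$ until then, where $c_4=c(M_2)$. The conditional probability is at least $c_4$.
\item $X$ then hits the follower's mirror before time $6$ and before leaving $\cC^{(c_4/2)}$. The conditional probability is bounded below, since this mirror meets $Q$.
\end{enumerate}
At the end of this chain, $Y=X=Y'$. So the probability that a leader and a follower fail to meet during $k$ consecutive small blocks tends to $0$ as $k\to\infty$, uniformly in the position of the blocks and in the choice of the solutions.

Choose block endpoints $s_0>s_1>\cdots$ tending to $0$, so that this failure probability on $[s_j,s_{j-1}]$ is at most $2^{-j}$. We define $\mathcal F^W$-adapted reflecting Brownian motions $Y^j$ in $D_2$, started at $0$. On $[0,s_j]$, the process $Y^j$ is driven by $W$. After $s_j$ it solves \eqref{SDE}, and it acts as a leader on $[s_j,s_{j-1}]$. For $j\ge2$ it then acts as a follower on $[s_{j-1},s_{j-2}]$, except that it coincides with $Y^{j-1}$ from their first meeting after $s_{j-1}$ onwards.

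By the Borel--Cantelli lemma, a.s.\ for every $t>0$ the paths $Y^j|_{[t,\infty)}$ are the same for all large $j$. Let $Y$ be their limit, with $Y_0=0$. It is $\mathcal F^W$-adapted. By dominated convergence, the Brownian motions driving $Y^j$ converge to $Z=\int G(Y-X)dW$, locally uniformly in probability. By the continuity of the Skorokhod map, $Y$ is the reflecting Brownian motion in $D_2$ driven by $Z$. This completes the proof.
\end{proof}

\section{Extensions and concluding remarks}\label{S5}

The coupling constructed in \cite{P1} is sticky, and so is the one in Theorem \ref{unique}. Stickiness cannot be added to the conclusion of Theorem \ref{main}.

\begin{proposition}
For $D_1=(0,1)$, $D_2=(-1,2)$ and $x=y=0$, no sticky solution of \eqref{SDE} is strong.
\end{proposition}

\begin{proof}
Stop when $X$ or $|Y|$ reaches $1$. Until then $Y^2-X^2$ is a local martingale. For a sticky solution, every excursion of $V$ starts from $X=Y=0$, and $d(X+Y)=dL^X$ during it. So $X+Y\ge0$, and $R=r(X+Y)$ equals $\pm(Y^2-X^2)$ on each excursion. Moreover $d\Lambda[R]=(X+Y)d\ell=0$. Hence $R$ is a nonnegative local martingale starting at $0$, which gives $X=|Y|$. It follows that $dY=\operatorname{sgn}(Y)dW$. This is Tanaka's equation, whose solution is not adapted to $W$ on any initial interval (\cite[Ch.~IX]{RY}; see also \cite{P2}).
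\end{proof}

This is the reason for the non-sticky layer $\mathcal O$ along $\partial D_1\cap D_2$ in our construction.

\begin{remark}
The papers \cite{AB1} and \cite{P1} also allow planar domains with finitely many convex corners. Our constructions are local, and $X$ does not visit a given point of the plane at positive times. So the proofs apply to such domains as well, provided the processes do not start together at a corner. We have not treated that starting configuration.
\end{remark}

We do not know whether minimal solutions are unique in law for every pair of domains, or whether Theorem \ref{unique} remains true when $D_2\subset D_1$ and the boundaries touch. We claim no new case of Chavel's conjecture. Theorem \ref{main} does make the mirror coupling available for all pairs of $C^2$ domains occurring in that conjecture, including those whose boundaries touch.

\end{document}
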